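\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Double EPW sextics and quadric bundles]{The Beauville--Voisin conjecture for double EPW sextics via a quadric bundle}
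\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laterveer's theorem that smooth double EPW sextics satisfy the Beauville--Voisin conjecture. The main point is that anti-invariant zero-cycles and one-cycles vanish on the complement of a general hyperplane section.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(X)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $X$. The cycle class map usually has a large kernel. When $X$ is hyperk\"ahler, this kernel should avoid the most accessible part of the ring:

\begin{conjecture}[Beauville--Voisin \cite{Beau}, \cite{V08}]\label{conj}
On a hyperk\"ahler variety $X$, a polynomial in divisors and in the Chern classes $c_j(X)$ that vanishes in cohomology also vanishes in $A^\ast(X)$.
\end{conjecture}

The first locally complete families for which this was proven are K3 surfaces \cite{BV} and Fano varieties of lines on cubic fourfolds \cite{V08}. Laterveer \cite{La} added O'Grady's double EPW sextics to the list. This note gives a new proof of the full statement of his theorem:

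\begin{nonumbering}[=Theorem \ref{main}]
Let $X$ be a smooth double EPW sextic, and let $A^2(X)^+$ be the part of $A^2(X)$ fixed by the covering involution. The cycle class map is injective on the $\QQ$-subalgebra $\langle A^1(X),c_j(X)\rangle$ of $A^\ast(X)$. It is also injective on
\[ \bigl\langle A^1(X),\,c_j(X),\,A^2(X)^+\bigr\rangle\cap A^i(X)\qquad\text{for } i\ge 3 .\]
\end{nonumbering}

Ferretti \cite{Fe} had settled Conjecture \ref{conj} for double EPW sextics of Picard number one, and the case $i=4$ is due to Laterveer--Vial \cite{LV}. The difficult case is $i=3$. In \cite{La} it is deduced from the geometry of conics on Gushel--Mukai fourfolds \cite{IM} and from Zhang's relations for their incidence correspondence \cite{Zh}. These are available for general $X$ only. To reach every $X$, that proof also uses moduli spaces of stable objects \cite{PPZ}, a Franchetta-type theorem modulo algebraic equivalence, and the Voevodsky--Voisin nilpotence theorem.

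We use none of these results, and work directly on the given $X$. Away from a general hyperplane, the EPW sextic is the discriminant of an explicit family of quadrics, and $X$ parametrizes the rulings of the quadrics of corank one. The equation of the family is affine-linear in the parameter, so the Chow groups of its total space are easy to control. It follows that the complement in $X$ of a general hyperplane section carries no anti-invariant classes of dimension $0$ or $1$ (Proposition \ref{vanish}). A Bloch--Srinivas argument then shows that multiplication by the polarization $h$ is injective on homologically trivial anti-invariant one-cycles. This reduces $i=3$ to $i=4$. To keep the note self-contained, we also reprove what we need from \cite{Fe} and \cite{LV}, following the ideas of these papers and of Voisin \cite{V12}.

The tools are classical. The quadrics are those containing a Gushel--Mukai variety, as in \cite{IM}, \cite{DK1}, and the study of their total space by its second projection is the Cayley trick. The passage from a quadric bundle to the double cover of its discriminant is Beauville's Prym construction \cite{Prym} (see also \cite{NS}, \cite{Bou}). The injectivity of multiplication by $h$ is implicit in \cite{La}. For zero-cycles, Proposition \ref{vanish} also follows from the finer result \cite[Theorem 1]{LMV}, whose proof goes through conics. What we contribute is the direct proof of Proposition \ref{vanish}, and the observation that this vanishing is enough.

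\begin{convention}
We work over $\C$, and Chow groups have $\QQ$-coefficients. For a scheme $M$ with an involution, $A_k(M)^\pm$ are the two eigenspaces in $A_k(M)$. Passing to an eigenspace preserves exactness, in particular that of equivariant localization sequences. Projective bundles parametrize lines. Our reference for intersection theory is \cite{F}.
\end{convention}

\section{Preliminaries}

\subsection{Double EPW sextics}

Let $V$ be a vector space of dimension $6$. The wedge product is a symplectic form on $\wedge^3V$, for which $F_v:=v\wedge\wedge^2V$ is Lagrangian whenever $v\neq0$.

\begin{theorem}[O'Grady]\label{og}
Let $\sA\subset\wedge^3V$ be a Lagrangian subspace without non-zero decomposable vectors, such that $\dim(\sA\cap F_v)\le2$ for all $v\ne0$.
\begin{enumerate}[(i)]
\item The determinantal scheme $Z:=\{[v]\mid \sA\cap F_v\neq0\}\subset\PP(V)$ is an integral normal sextic. It is singular exactly where $\dim(\sA\cap F_v)=2$.
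\item There are a hyperk\"ahler fourfold $X$ of K3$^{[2]}$-type and an involution $\iota$ of $X$ with quotient $f\colon X\to Z$. The fixed locus of $\iota$ is the smooth surface $S=f^{-1}(\Sing Z)$.
\item Over the smooth locus of $Z$ one has $f_\ast\OO_X\cong\OO\oplus\KK^\vee(-3)$, where $\KK$ is the line bundle with fibers $\sA\cap F_v$.
\item A general hyperplane $V_5\subset V$ satisfies $\sA\cap\wedge^3V_5=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{OG}; statements in this form are in \cite[Theorem B.2]{DK1} and \cite[Theorem 5.2]{DK2}. Item (iv) says that the locus attached to $\sA^\perp\subset\wedge^3V^\vee$ is not all of $\PP(V^\vee)$. This is again \cite[Theorem B.2]{DK1}, as $\sA^\perp$ has no decomposable vectors either.
\end{proof}

The varieties $X$ of Theorem \ref{og} are the {\em smooth double EPW sextics}. We fix one, and set $h:=f^\ast c_1(\OO(1))$. We write $\Delta$ and $\Gamma_\iota$ for the diagonal and the graph of $\iota$. Push-forward identifies $A_\ast(X)^+$ with $A_\ast(Z)$ \cite[Example 1.7.6]{F}.

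\subsection{The invariant part of the Chow ring}

The three statements of this subsection are known \cite{Fe}, \cite{LV}. The first is proven as in \cite{LV}.

\begin{lemma}\label{hyp}
One has
\[ h\cdot A^i(X)^+\subset\QQ h^{i+1},\qquad A^1(X)^+=\QQ h,\qquad h^3\cdot A^1(X)^-=0 .\]
\end{lemma}

\begin{proof}
Let $\tau\colon Z\to\PP(V)$ be the inclusion. For $\alpha\in A^i(X)^+$, the class $6f_\ast(h\alpha)=\tau^\ast\tau_\ast f_\ast\alpha$ comes from $\PP(V)$, and so is a multiple of $f_\ast(h^{i+1})$. This gives the first assertion. The second follows by hard Lefschetz, since $A^1(X)$ injects into cohomology.

For $D\in A^1(X)^-$, the class $D\cdot[S]$ is anti-invariant. It is also supported on the fixed locus, hence zero. As $h\cdot[S]$ is a multiple of $h^3$ of positive degree, we get $h^3D=0$.
\end{proof}

\begin{lemma}\label{chern}
The Chern classes of $X$ are polynomials in $h$ and $[S]\in A^2(X)^+$.
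\end{lemma}

\begin{proof}
Linearize $\iota$ near a point of $S$. The quotient has embedding dimension $5$, so in suitable analytic coordinates the map $X\to\PP(V)$ is $(s,t,x,y)\mapsto(s,t,x^2,xy,y^2)$. The gradient of the equation of $Z$ pulls back to $(0,0,y^2,-2xy,x^2)$, and the four partial derivatives of the map freely generate its syzygies. Hence there is an exact sequence
\[ 0\to T_X\to f^\ast T_{\PP(V)}\to I_S^2(6h)\to0 .\]
Let $N$ be the normal bundle of $j\colon S\hookrightarrow X$. Restriction to $S$ gives
\[ 0\to T_S\to j^\ast f^\ast T_{\PP(V)}\to(\Sym^2N^\vee)(6h)\to0 .\]
Since $c_1(T_S)=-c_1(N)$, we find $c_1(N)=3j^\ast h$. Also $c_2(N)=j^\ast[S]$. By Grothendieck--Riemann--Roch for $j$, the class $\ch(I_S^2)=1-\ch(j_\ast\OO_S)-\ch(j_\ast N^\vee)$ is thus a polynomial in $h$ and $[S]$. By the first sequence, so is $\ch(T_X)$.
\end{proof}

\begin{proposition}\label{plus}
One has $A^2(X)^+\cdot A^2(X)^+=\QQ h^4$.
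\end{proposition}

\begin{proof}
We run Voisin's argument with collinear points \cite[Section 3]{V12} in a form that needs no genericity. Let $\alpha,\beta\in A^2(X)^+$. In $A_0(Z)$, write $\equiv$ for equality modulo $\tau^\ast A_1(\PP(V))=\QQ f_\ast(h^4)$. We must show $f_\ast(\alpha\beta)\equiv0$. Note that a point $p$ on a line $\ell\subset Z$ satisfies $6[p]=\tau^\ast[\ell]\equiv0$.

The scheme $X\times_ZX\subset X\times X$ is generically reduced, with components $\Delta$ and $\Gamma_\iota$. Choose a birational morphism $b\colon W\to X\times X$, with $W$ smooth projective, such that the preimage of this scheme is a divisor $E$. Then
\begin{equation}\label{segre}
b_\ast(E)=b_\ast(E^2)=b_\ast(E^3)=0,\qquad b_\ast(E^4)=-\Delta-\Gamma_\iota ,
\end{equation}
by dimension and by the formula for the leading term of a Segre class \cite[4.2 and 4.3]{F}.

Let $h_1,h_2$ be the pull-backs of $h$ from the two factors. The Pl\"ucker coordinates of the line through $f(x_1)$ and $f(x_2)$ generate the ideal of $X\times_ZX$. These lines therefore extend to a family $P=\PP(U)\to W$, where $U\subset V\otimes\OO_W$ has rank $2$ and $c_1(U)=E-h_1-h_2$. Let $e\colon P\to\PP(V)$ be the evaluation map and $\zeta:=e^\ast c_1(\OO(1))$. The points $f(x_i)$ define sections $s_1,s_2\subset P$, of class $\zeta+h_i+c_1(U)$, and
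\[ e^\ast Z=s_1+s_2+T \]
with $T$ effective, of degree $4$ on the fibers. The relative canonical class is $\kappa=-2\zeta-c_1(U)$, so
\begin{equation}\label{jet}
T+k\kappa=(4-2k)\zeta+(k+1)(h_1+h_2)-(k+2)E .
\end{equation}
Consider the one-cycle
\[ \xi:=b^\ast(\alpha\times\beta)\cdot\prod_{k=1}^4(T+k\kappa)\ \in A_1(P).\]
The projection formula gives, in $A_0(Z)$,
\begin{equation}\label{three}
e_\ast(s_1\cdot\xi)+e_\ast(s_2\cdot\xi)+e_\ast(T\cdot\xi)=\tau^\ast e_\ast\xi\equiv0 .
\end{equation}

Along $T$, the fiberwise $4$-jet of the equation of $T$ is a section of a rank $4$ bundle with graded pieces $\OO_T(T+k\kappa)$, $1\le k\le4$. The class $T\cdot\xi\in A_0(T)$ is divisible by the top Chern class of this bundle, and so is supported on the zero locus of the section. A binary quartic with a zero of order $5$ vanishes identically. The zero locus thus consists of entire fibers, which map to lines in $Z$. Hence $e_\ast(T\cdot\xi)\equiv0$.

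On $s_i\cong W$ we have $\zeta=h_i$. By \eqref{segre} and \eqref{jet}, the restriction of $\prod_k(T+k\kappa)$ to $s_i$ pushes forward to
\[ G_i(h_1,h_2)-3\cdot4\cdot5\cdot6\,(\Delta+\Gamma_\iota)\ \in A^4(X\times X),\]
for some quartic form $G_i$. Multiply by $\alpha\times\beta$ and project to the $i$-th factor. The first term gives a multiple of $h^2\alpha$ or $h^2\beta$, which lies in $\QQ h^4$ by Lemma \ref{hyp}. Thus $e_\ast(s_i\cdot\xi)\equiv-720f_\ast(\alpha\beta)$ for $i=1,2$, and \eqref{three} gives $f_\ast(\alpha\beta)\equiv0$.
\end{proof}

\subsection{Anti-invariant cycles in families}

\begin{definition}
A scheme $M$ with an involution has {\em property $(\ast)$} if
\[ A_0(M)^-=A_1(M)^-=0 .\]
\end{definition}

We will use twice the following form of the argument of Bloch--Srinivas \cite{BS} and Paranjape \cite{Pa}.

\begin{lemma}\label{fib}
Let $M\to B$ be a morphism of schemes of finite type, and $\sigma$ an involution of $M$ over $B$. Assume that the geometric fiber over every point of $B$, closed or not, has property $(\ast)$. Then each class in $A_k(M)^-$ is supported over a closed subset of $B$ of dimension at most $k-2$. In particular, $M$ has property $(\ast)$.
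\end{lemma}

\begin{proof}
The group $A_k(M)^-$ is spanned by classes $[C]-[\sigma C]$ with $C$ irreducible. Let $t$ be the generic point of the image of $C$ in $B$, and suppose this image has dimension $d\ge k-1$. Then $C_t-\sigma C_t$ is an anti-invariant cycle of dimension $k-d\le1$ on $M_t$. It is rationally trivial, since Chow groups with $\QQ$-coefficients inject under algebraic field extensions. Spreading out, $C-\sigma C$ is equivalent to a cycle lying over a closed subset of dimension at most $d-1$. Replace this cycle by its anti-invariant part, and repeat.
\end{proof}

\subsection{A quadric bundle}

Call a hyperplane $H=\PP(V_5)\subset\PP(V)$ {\em good\/} if $\sA\cap\wedge^3V_5=0$ and $Z\cap H$ is irreducible. A general hyperplane is good, by Theorem \ref{og}(iv) and Bertini's theorem.

Fix a good $H$, a vector $v_0\notin V_5$ and an isomorphism $\wedge^5V_5\cong\C$. We identify $V_5$ with $\PP(V)\setminus H$ by $u\mapsto[v_0+u]$. In the decomposition
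\[ \wedge^3V=(v_0\wedge\wedge^2V_5)\oplus\wedge^3V_5 ,\]
the Lagrangian $\sA$ is the graph of a symmetric map $\wedge^2V_5\to\wedge^3V_5=(\wedge^2V_5)^\vee$, that is, of a quadratic form $q$ on $\wedge^2V_5$. Likewise $F_{v_0+u}$ is the graph of $\omega\mapsto u\wedge\omega$. Therefore
\begin{equation}\label{ker}
\sA\cap F_{v_0+u}\cong\ker q_u,\qquad\text{where}\quad q_u(\omega):=q(\omega)-u\wedge\omega\wedge\omega .
\end{equation}

\begin{notation}
Let $\PP^{10}:=\PP(\wedge^2V_5\oplus\C)$, and
\[ \cQ:=\bigl\{(u,[\omega:z])\ \big\vert\ z^2=q(\omega)-u\wedge\omega\wedge\omega\bigr\}\ \subset\ V_5\times\PP^{10}.\]
We write $Q_u$ for the $9$-dimensional quadric over $u\in V_5$, and $\sigma$ for the involution $z\mapsto-z$.
\end{notation}

\begin{lemma}\label{cayley}
One has $A_5(\cQ)^-=A_6(\cQ)^-=0$.
\end{lemma}

\begin{proof}
Project $\cQ$ to $\PP^{10}$. Over the open set $\{\omega\wedge\omega\ne0\}$, the projection is a bundle of affine hyperplanes of $V_5$. The Chow groups of this part of $\cQ$ are spanned by pull-backs from $\PP^{10}$, so $\sigma$ acts trivially on them. The rest of $\cQ$ is $V_5\times Y$, where
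\[ Y:=\bigl\{[\omega:z]\ \big\vert\ \omega\wedge\omega=0,\ z^2=q(\omega)\bigr\} \]
is a double cover of $\Gr(2,V_5)$. By localization, $A_{k+5}(\cQ)^-$ is a quotient of $A_k(Y)^-$. It remains to see that $Y$ has property $(\ast)$, and it suffices to check this for the $\PP^1$-bundle
\[ Y':=\bigl\{([v],[\omega:z])\in\PP(V_5)\times Y\ \big\vert\ \omega\in v\wedge V_5\bigr\}\ \to\ Y .\]
The fiber of $Y'$ over $[v]$ is a quadric in $\PP\bigl((v\wedge V_5)\oplus\C\bigr)=\PP^4$. For any quadric in $\PP^4$ over an algebraically closed field, the degree identifies $A_0$ and $A_1$ with $\QQ$. (This is standard in rank $5$. In rank $4$, the complement of the vertex is a line bundle over $\PP^1\times\PP^1$. In rank at most $3$, it is a vector bundle of rank at least $2$, so all classes of dimension at most $1$ come from the vertex, a linear space.) The fibers thus have property $(\ast)$, and Lemma \ref{fib} applies to $Y'\to\PP(V_5)$.
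\end{proof}

\begin{remark}
The variety $Y$ is a Gushel--Mukai sixfold, and $Y'\to\PP(V_5)$ is its first quadric fibration \cite{DK1}. The groups $A_0(Y)$ and $A_1(Y)$ are known even integrally \cite{FM}.
\end{remark}

\subsection{A vanishing result}

\begin{proposition}\label{vanish}
If $H$ is a good hyperplane, then $X\setminus f^{-1}(H)$ has property $(\ast)$ with respect to $\iota$.
\end{proposition}

\begin{proof}
Put $B:=V_5\setminus\Sing Z$, $Z^\circ:=Z\cap B$ and $X^\circ:=f^{-1}(Z^\circ)$. Cycles on $S$ are invariant, so it is enough to prove $(\ast)$ for $X^\circ$. We will construct injections
\begin{equation}\label{inj}
A_k(X^\circ)^-\ \hookrightarrow\ A_{k+5}(\cQ_B)^- ,
\end{equation}
where $\cQ_B\subset\cQ$ is the open subset lying over $B$. For $k\le1$ the target is zero by Lemma \ref{cayley}.

By \eqref{ker}, the quadric $Q_u$ is smooth for $u\in B\setminus Z^\circ$, and is a cone over a smooth $8$-dimensional quadric for $u\in Z^\circ$. At the vertex of this cone, the derivative in $u$ of the equation of $\cQ$ is a non-zero multiple of the differential of $\det q_u$, which is an equation of the smooth divisor $Z^\circ$. So $\cQ_B$ is smooth of dimension $14$, and its restriction to a smooth curve transverse to $Z^\circ$ is smooth as well.

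Each cone contains two families of $\PP^5$'s, its {\em rulings}, and the reflection $\sigma$ exchanges them. The rulings form the \'etale double cover of $Z^\circ$ obtained by taking a square root of the discriminant of the form induced on $\OO^{11}/\KK$. Its algebra is $\OO\oplus\det(\OO^{11}/\KK)\cong\OO\oplus\KK^\vee$ (cf.\ \cite[Section 3]{DK2}). By Theorem \ref{og}(iii), the cover $X^\circ\to Z^\circ$ is given by the same line bundle, so the two algebra structures differ by a unit on $Z^\circ$. Such a unit is constant, because $Z$ is normal and projective and $Z\cap H$ is irreducible. We may therefore identify $X^\circ$ with the cover of rulings.

Over a finite extension of $\C(X^\circ)$, choose a member of the tautological ruling. Pushing it forward, taking the closure and dividing by the degree of the extension, we obtain a class
\[ \Phi\in A_9(X^\circ\times_B\cQ_B) \]
whose fiber over a general $x\in X^\circ$ is the class of a $\PP^5$ in the ruling $x$. After averaging, we may assume that $\Phi$ is invariant under $\iota\times\sigma$. Both $X^\circ$ and $\cQ_B$ are smooth varieties that are proper over $B$, so $\Phi$ acts and composes as a relative correspondence \cite[Section 2]{CH}. The map $\Phi_\ast\colon A_k(X^\circ)\to A_{k+5}(\cQ_B)$ is equivariant. As $X^\circ\times_BX^\circ=\Delta\sqcup\Gamma_\iota$ has dimension $4=9+9-14$, we have
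\[ {}^t\Phi\circ\Phi=m\,\Delta+n\,\Gamma_\iota\qquad\text{in } A_4(X^\circ\times_BX^\circ) \]
for some $m,n\in\QQ$.

To compute $m$ and $n$, restrict to a smooth locally closed curve $C\subset B$ meeting $Z^\circ$ transversally at a single general point $u$. Composition commutes with this transverse base change \cite[Theorems 6.2 and 6.4]{F}. Hence $m=\Lambda\cdot\Lambda$ and $n=\Lambda\cdot\Lambda'$, where $\Lambda,\Lambda'\subset Q_u$ are $\PP^5$'s in opposite rulings and the intersection numbers are taken in the smooth tenfold $\cQ_C$.

Two complementary maximal isotropic subspaces of $\C^{10}$ lie in opposite families, because $5$ is odd. So we can choose $\Lambda$ and $\Lambda'$ to meet, as schemes, in the vertex alone, and $n=1$. Next, $\Lambda+\Lambda'$ is equivalent in $Q_u$ to a linear section of $Q_u$, and the normal bundle of $Q_u$ in $\cQ_C$ is trivial. Thus $m+n=\Lambda\cdot(\Lambda+\Lambda')=0$.

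We conclude that ${}^t\Phi\circ\Phi=\Gamma_\iota-\Delta$, which acts as $-2$ on $A_k(X^\circ)^-$. So $\Phi_\ast$ gives the injection \eqref{inj}.
\end{proof}

\section{Proof of the main result}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $X$ be a smooth double EPW sextic. The cycle class map is injective on $\langle A^1(X),c_j(X)\rangle$. It is also injective on
\[ R^i:=\bigl\langle A^1(X),\,c_j(X),\,A^2(X)^+\bigr\rangle\cap A^i(X)\qquad\text{for } i\ge3 .\]
\end{theorem}

\begin{proof}
In codimension at most $2$, the first assertion is a well-known consequence of the structure of the cohomology. The group $A^1(X)$ embeds as a proper subspace of $H^2(X,\QQ)$. Cup product gives $\Sym^2H^2(X,\QQ)\cong H^4(X,\QQ)$, and $c_2(X)$ corresponds to a non-zero multiple of the inverse of the Beauville--Bogomolov form \cite[Section 1]{SV}. This tensor has maximal rank, so it is not in $\Sym^2A^1(X)$. Hence $\Sym^2A^1(X)\oplus\QQ c_2(X)\to H^4(X,\QQ)$ is injective. We are left with $R^3$ and $R^4$.

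By Lemma \ref{chern}, the Chern classes can be dropped from the generators of $R^\ast$. We have $A^1(X)=\QQ h\oplus A^1(X)^-$, and a product of two anti-invariant divisors lies in $A^2(X)^+$. So the invariant part of $R^\ast$ is $\langle h,A^2(X)^+\rangle$, and the anti-invariant part is $A^1(X)^-\cdot\langle h,A^2(X)^+\rangle$. Lemma \ref{hyp} and Proposition \ref{plus} now give
\[ R^3=\QQ h^3\oplus A^1(X)^-\cdot A^2(X)^+,\qquad R^4=\QQ h^4 .\]
This settles $i=4$. It also shows that a homologically trivial class $\gamma\in R^3$ is anti-invariant and satisfies $h\cdot\gamma=0$. To prove that $\gamma=0$, we use the following decomposition.

\begin{proposition}\label{dec}
There is an equality
\[ \Delta-\Gamma_\iota=\Theta\cdot p_2^\ast(h)+\Psi\qquad\text{in } A^4(X\times X),\]
where $\Theta\in A^3(X\times X)$, and $\Psi$ is supported on $\Sigma\times X$ for some possibly reducible surface $\Sigma\subset X$.
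\end{proposition}

Grant this for a moment. Let $g\colon\wt\Sigma\to X$ be induced by a resolution of $\Sigma$, and lift $\Psi$ to $\wt\Psi\in A^2(\wt\Sigma\times X)$. Multiply the equality by $p_2^\ast\gamma$ and push forward by $p_1$. Since $\gamma$ is anti-invariant and $h\cdot\gamma=0$, the result is
\[ 2\gamma=g_\ast\bigl(\wt\Psi^\ast\gamma\bigr),\qquad\text{with } \wt\Psi^\ast\gamma\in A^1(\wt\Sigma).\]
The class $\gamma$ is homologically trivial, and its Abel--Jacobi invariant vanishes because $H^5(X,\QQ)=0$. Correspondences preserve these two properties, and a divisor class having both is zero. Hence $\gamma=0$, as required.

We turn to the proof of Proposition \ref{dec}. Let $\Omega\subset\PP(V^\vee)$ be a dense open set whose geometric points are good hyperplanes, and let
\[ \HH:=\bigl\{(H,y)\ \big\vert\ f(y)\in H\bigr\}\ \subset\ \PP(V^\vee)\times X \]
be the universal hyperplane section. Consider the projection to the first two factors
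\[ M:=(X\times\Omega\times X)\setminus(X\times\HH)\ \to\ X\times\Omega ,\]
with $\iota$ acting on the last factor. A geometric fiber is the complement of a good hyperplane section in $X_K$, where $K$ is the algebraic closure of a finitely generated extension of $\C$. The field $K$ is abstractly isomorphic to $\C$, and $X_K$ is the smooth double EPW sextic attached to $\sA\otimes K$. By Proposition \ref{vanish}, the geometric fibers have property $(\ast)$.

Let $\delta\in A_9(X\times\Omega\times X)^-$ be the pull-back of $\Delta-\Gamma_\iota$. By Lemma \ref{fib}, its restriction to $M$ is supported over a closed subset $\Sigma'\subset X\times\Omega$ of dimension at most $7$. Localization gives
\[ \delta=\delta'+\Psi' ,\]
with $\delta'$ supported on $X\times\HH_\Omega$ and $\Psi'$ supported on $\Sigma'\times X$. Now $X\times\HH$ is a projective subbundle of the trivial bundle $X\times\PP(V^\vee)\times X$ over $X\times X$. By the projective bundle formula, every class on $X\times\HH$, and hence on its open subset $X\times\HH_\Omega$, is restricted from the ambient variety. Therefore
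\[ \delta'=\Theta'\cdot[X\times\HH_\Omega]\qquad\text{for some } \Theta'\in A^3(X\times\Omega\times X).\]

Finally, restrict to $X\times\{H\}\times X$ for a general $H\in\Omega$. The class $\delta$ becomes $\Delta-\Gamma_\iota$, the divisor $X\times\HH_\Omega$ becomes $p_2^\ast(h)$, and the fiber of $\Sigma'$ over $H$ has dimension at most $7-5=2$. This proves Proposition \ref{dec}, and with it the theorem.
\end{proof}

\begin{remark}
It matters that $H$ varies in the last proof. A single hyperplane would only give a term supported on $X\times f^{-1}(H)$, and the vanishing of $h\cdot\gamma$ in $A^4(X)$ would not show that such a term kills $\gamma$. Over the whole linear system, being supported on the hyperplane section implies being divisible by its class.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Prym} A. Beauville, Vari\'et\'es de Prym et jacobiennes interm\'ediaires, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 309--391.

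\bibitem{Beau} A. Beauville, On the splitting of the Bloch--Beilinson filtration, in: Algebraic cycles and motives, vol. 2, London Math. Soc. Lecture Note Ser. 344, Cambridge University Press, 2007.

\bibitem{BV} A. Beauville and C. Voisin, On the Chow ring of a K3 surface, J. Algebraic Geom. 13 (2004), 417--426.

\bibitem{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{Bou} J. Bouali, Motives of quadric bundles, arXiv:1310.2782.

\bibitem{CH} A. Corti and M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000), 459--522.

\bibitem{DK1} O. Debarre and A. Kuznetsov, Gushel--Mukai varieties: classification and birationalities, Algebr. Geom. 5 (2018), 15--76.

\bibitem{DK2} O. Debarre and A. Kuznetsov, Double covers of quadratic degeneracy and Lagrangian intersection loci, Math. Ann. 378 (2020), 1435--1469.

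\bibitem{Fe} A. Ferretti, The Chow ring of double EPW sextics, Algebra Number Theory 6 (2012), 539--560.

\bibitem{FM} L. Fu and B. Moonen, Algebraic cycles on Gushel--Mukai varieties, arXiv:2207.01118.

\bibitem{F} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem{IM} A. Iliev and L. Manivel, Fano manifolds of degree ten and EPW sextics, Ann. Sci. \'Ecole Norm. Sup. 44 (2011), 393--426.

\bibitem{La} R. Laterveer, The Beauville--Voisin conjecture for double EPW sextics, Kyoto J. Math. (2025), and erratum.

\bibitem{LMV} R. Laterveer, C. Mazzanti and Ch. Vial, Chow groups of surfaces of lines in Gushel--Mukai fourfolds, arXiv:2612.34462.

\bibitem{LV} R. Laterveer and Ch. Vial, Zero-cycles on double EPW sextics, Commun. Contemp. Math. 23 (2021), arXiv:2004.07005.

\bibitem{NS} J. Nagel and M. Saito, Relative Chow--K\"unneth decompositions for conic bundles and Prym varieties, arXiv:0806.1507.

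\bibitem{OG} K. O'Grady, Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics, Duke Math. J. 134 (2006), 99--137.

\bibitem{Pa} K. Paranjape, Cohomological and cycle-theoretic connectivity, Ann. of Math. 139 (1994), 641--660.

\bibitem{PPZ} A. Perry, L. Pertusi and X. Zhao, Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties, Geom. Topol. 26 (2022), 3055--3121.

\bibitem{SV} M. Shen and Ch. Vial, The Fourier transform for certain hyperK\"ahler fourfolds, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

\bibitem{V08} C. Voisin, On the Chow ring of certain algebraic hyper-K\"ahler manifolds, Pure Appl. Math. Q. 4 (2008), 613--649.

\bibitem{V12} C. Voisin, Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces, Geom. Topol. 16 (2012), 433--473.

\bibitem{Zh} R. Zhang, One-cycles on Gushel--Mukai fourfolds and the Beauville--Voisin filtration, arXiv:2202.09811.

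\end{thebibliography}

\end{document}
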